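# Any number of osculating walkers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bousquet-Mélou counted osculating stars of three walkers, showed that their generating function is algebraic, and asked for an extension to more walkers. We count these stars for any number $p$ of walkers, any starting points and any weight $u$ per osculation. We obtain their exact asymptotics for all $u>0$. For $0<u<4$ the generating function is algebraic if and only if $p\le3$. For $2m$ walkers started at consecutive sites, the ratio of the numbers of osculating and vicious stars tends to $(4/3)^m$ times the number of vertically symmetric alternating sign matrices of order $2m+1$.

## 1. Introduction

### The model

Fix $p\ge2$ and put
$$N=\binom p2,\qquad \delta=(0,1,\dots,p-1),\qquad \Delta(x)=\prod_{i<j}(x_j-x_i).$$
A walker with ordinate $2x_i-n$ at time $n$ is recorded by the integer $x_i$. The state space is
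$$\Omega=\{x\in\mathbb Z^p:\ x_1\le\dots\le x_p,\ \ x_i<x_{i+2}\text{ for all }i\}.$$
The differences $x_{i+1}-x_i$ are the *gaps*. A zero gap is a *tie*, and $\nu(x)$ is the number of ties.

A *step* is a move $x\to x+\epsilon$ with $\epsilon\in\{0,1\}^p$, such that $(\epsilon_i,\epsilon_{i+1})=(0,1)$ whenever $x_i=x_{i+1}$. It stays in $\Omega$ and has weight $u^{\nu(x)}$.

Let $Z_n(x)$ be the total weight of the $n$-step paths starting at $x$. These paths are the *osculating stars* of [2], with weight $u$ per osculation. Let $W_n(x,y)$ be the weight of those that end at a translate $y+(k,\dots,k)$ of $y$. The case $x=y=\delta$ gives *watermelons*. A path that never has a tie is *vicious*.

### Previous results

- Bousquet-Mélou [2] computed $\sum_nZ_n(x)t^n$ for $p\le3$ and found it algebraic. This proved conjectures of Guttmann–Vöge and of Essam [5], who studied the collapse transition of three walkers. Gessel obtained the case $u=1$ independently (see [2]). A recent two-weight refinement [11] also concerns three walkers.
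- For general $p$, Brak and Galleas [3] gave a formula when all starting *and ending* points are fixed. It is a $p$-fold constant term, summed over permutations and sign vectors.
- For general $p$ and $u=1$, Krattenthaler, Guttmann and Viennot [8] proved
$$Z_n(\delta)\asymp2^{pn}n^{-N/2},\qquad W_n(\delta,\delta)\asymp2^{pn}n^{-(p^2-1)/2}.$$
They stated the existence of asymptotic constants as an expectation.

For $p\ge4$, I know of no earlier analogue of the formula of [2], no determination of these constants, and no decision on algebraicity.

### New results

Write $\bar a=1/a$, and define
$$S(y,z)=(1+y)(1+z)-uz,\qquad R(y,z)=-\frac{S(y,z)}{S(z,y)},$$
$$\rho(a)=\frac{(u-4)\,a(1+a)}{(1-a)\big((1+a)^2-ua^2\big)}.$$

A *matching* $M$ of $\{1,\dots,p\}$ is a possibly empty set of disjoint pairs $e=(i,j)$ with $i<j$, called arcs. Give each arc a variable $a_e$. Let $A_M$ be the product of the following factors:

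- $R(a_e,1)$, for each arc $e=(i,j)$ and each unmatched point between $i$ and $j$;
- $R(a_e,\bar a_f)$, for each unordered pair of crossing arcs $e,f$;
- $R(a_e,\bar a_f)R(a_e,a_f)$, for each pair of arcs with $f$ nested inside $e$.

The crossing factor is symmetric, since
$$R(a,\bar b)=-\frac{(1+a)(1+b)-u}{(1+a)(1+b)-uab}.$$
All the factors are power series in the $a_e$ with coefficients in $\mathbb Q[u]$.

**Theorem 1 (exact enumeration).** For all $p\ge 2$, $x\in\Omega$ and $n\ge0$,
$$Z_n(x)=\sum_M2^{n(p-2|M|)}\Big[\prod_{e\in M}a_e^{\,n}\Big]\ A_M\prod_{e=(i,j)\in M}\rho(a_e)\,a_e^{\,x_j-x_i}(1+a_e)^{2n}.\tag{1}$$

Each term involves at most $\lfloor p/2\rfloor$ variables. By Lagrange inversion,
$$\sum_ns^n[a^n]f(a)(1+a)^{2n}=\frac{1+T}{1-T}f(T),\qquad T=s(1+T)^2.$$
For $p=3$ and $s=2t$, the four matchings therefore give the four terms of [2, Propositions 1 and 3].

As an example, take $p=4$, $x=(0,0,1,1)$, $n=3$ and $u=1$. The matchings with zero, one and two arcs contribute $4096-6672+2601=25$, which agrees with a direct count.

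Let $E_i$ be the shift $x_i\mapsto x_i+1$, acting on functions on $\mathbb Z^p$. For $u\ne4$ put
$$\mathcal S=\prod_{i<j}\frac{S(E_j,E_i)}{4-u},\qquad H_u=\frac{\mathcal S\Delta}{\Delta(\delta)}.$$
Put also
$$c_p=2^N\pi^{-p/2}\prod_{j=1}^p\Gamma(j/2),\qquad c_p'=\frac{2^{p^2-1}}{\sqrt p\,(2\pi)^{(p-1)/2}}\prod_{j=1}^{p-1}j!\,.$$

**Theorem 2 (asymptotics).** Let $x,y\in\Omega$.

(a) If $0<u<4$, then $H_u>0$ on $\Omega$, and
$$Z_n(x)\sim c_pH_u(x)\,2^{pn}n^{-N/2},$$
$$W_n(x,y)\sim c_p'\,u^{-\nu(y)}H_u(x)H_u(y)\,2^{pn}n^{-(p^2-1)/2}.$$

(b) If $u=4$, then $Z_n(x)=2^{pn}$.

(c) If $u=4\cosh^2\eta$ with $\eta>0$, then $Z_n(x)\sim C(x)\mu^n$, where
$$\mu=u^{p/2}\,\frac{\cosh((p-1)\eta/2)}{\cosh((p+1)\eta/2)}$$
and $C(x)>0$ is given in (10).

The numbers $c_p$ and $c'_p$ are the constants for vicious stars and watermelons started at $\delta$. So the ratio of osculating to vicious configurations tends to $H_1(\delta)$ for stars, and to $H_1(\delta)^2$ for watermelons.

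**Theorem 3 (the constant).** For all $p$,
$$H_1(\delta)=3^{\lfloor(p-1)^2/4\rfloor}\prod_{1\le i\le j\le p}\frac{|3(p+1-i-j)+1|}{i+j-1}.$$
For $p=2m$ this equals $(4/3)^mA_V(2m+1)$, where $A_V(2m+1)=1,3,26,646,\dots$ counts vertically symmetric alternating sign matrices of order $2m+1$.

The values for $p=2,\dots,6$ are $\frac43,\frac73,\frac{16}3,\frac{143}9,\frac{1664}{27}$. For instance, four osculating walkers started at $\delta$ form $\sim\frac{512}{3\pi}16^nn^{-3}$ stars.

**Theorem 4 (nature of the series).** The series $\sum_nZ_n(x)t^n$ is always D-finite. If $0<u<4$, or if $u$ is an indeterminate, then for every $x\in\Omega$ it is algebraic if and only if $p\le3$.

I do not decide algebraicity for every fixed $u>4$.

### Sources of ideas

The ratio $R$ is the Bethe ansatz scattering factor used in [3]. Pairing the Bethe variables as $(\bar a,a)$ is familiar from flat and integrable initial states in physics (Calabrese–Le Doussal; Piroli–Pozsgay–Vernier). The polynomial $H_u$ has the form of Fischer's operator formula for monotone triangles. The eigenfunction in §4.4 is the usual Bethe bound state. The absence of frequencies divisible by 3, used in §5, is the mechanism exploited by Stroganov for alternating sign matrices.

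## 2. A boundary condition

Define the transfer operator and the free operator by
$$\mathcal Tf(x)=u^{\nu(x)}\sum_{\text{steps }\epsilon\text{ from }x}f(x+\epsilon),\qquad L=\prod_{i=1}^p(1+E_i).$$
Then $Z_n=\mathcal T^n1$. For $1\le i<p$ let
$$X_i=\{x\in\mathbb Z^p:\ x_i=x_{i+1},\text{ and }x_k\le x_l\text{ whenever }k<i\text{ and }l>i+1\}.$$

**Lemma 5.** Suppose that a function $f$ on $\mathbb Z^p$ satisfies $S(E_i,E_{i+1})f=0$ on $X_i$ for every $i$. Then $\mathcal Tf=Lf$ on $\Omega$.

*Proof.* Fix $x\in\Omega$. Its tied pairs $\{i,i+1\}$ are disjoint. We obtain $\mathcal Tf(x)$ from $Lf(x)$ by replacing $(1+E_i)(1+E_{i+1})$ with $uE_{i+1}$ for each tied pair.

Make these replacements one at a time. Each changes the value by a linear combination of terms $S(E_i,E_{i+1})f(x+\epsilon)$, where $\epsilon\in\{0,1\}^p$ and $\epsilon_i=\epsilon_{i+1}=0$. For $k<i$ and $l>i+1$ we have $x_k<x_i<x_l$. So $x+\epsilon\in X_i$, and these terms vanish. ∎

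## 3. Proof of Theorem 1

In this section $u$ is an indeterminate.

The *word* $z=(z_1,\dots,z_p)$ of a matching $M$ has $z_i=\bar a_e$ and $z_j=a_e$ for each arc $e=(i,j)$, and $z_k=1$ for each unmatched $k$.

List the arcs as $i_1,j_1,i_2,j_2,\dots$, followed by the unmatched points in increasing order. Let $\operatorname{sgn}M$ be the sign of this permutation. Counting inversions shows that it is a product of one factor $-1$ for each crossing, and one for each pair formed by an arc and an unmatched point under it.

**Lemma 6.** We have
$$A_M\prod_{k<l}S(z_k,z_l)=\operatorname{sgn}(M)\,\Pi,$$
where $\Pi$ depends only on $p$ and on the set of arc variables.

*Proof.* We use the identity $S(\bar z,\bar y)=S(y,z)/(yz)$. Each arc contributes $S(\bar a,a)$ and each pair of unmatched points contributes $S(1,1)$, wherever they are placed.

Consider the factors linking an arc and an unmatched point. The patterns $1\,\bar a\,a$ and $\bar a\,a\,1$ both give $S(a,1)S(1,a)/a$. The pattern $\bar a\,1\,a$ gives $R(a,1)S(\bar a,1)S(1,a)$, which is the negative of this.

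Now consider the factors linking two arcs. The pattern $\bar a\,a\,\bar b\,b$ gives
$$S(\bar a,\bar b)S(\bar a,b)S(a,\bar b)S(a,b),$$
which is symmetric in $a,b$ by the identity above. By the definition of $R$, the crossing pattern $\bar a\,\bar b\,a\,b$, with its factor in $A_M$, gives the negative of this. The nested pattern $\bar a\,\bar b\,b\,a$, with its two factors, gives it with a plus sign. ∎

Let $F_n(x)$ be the right side of (1), now for any $x\in\mathbb Z^p$. Writing CT for the constant term in the arc variables,
$$F_n(x)=\sum_M\operatorname{CT}G_M,\qquad G_M=A_M\prod_{e\in M}\rho(a_e)\prod_{k=1}^pz_k^{x_k}(1+z_k)^n.$$
Clearly $F_{n+1}=LF_n$. Since $\rho(0)=0$, only the empty matching contributes to $F_0$ on $\Omega$, so $F_0=1$ there. By Lemma 5 it suffices to prove that, for $x\in X_i$,
$$\sum_M\operatorname{CT}\ S(z_i,z_{i+1})\,G_M=0.\tag{2}$$

**Step 1: most matchings cancel in pairs.** Let the transposition $s=(i\ \ i{+}1)$ act on matchings, carrying the variables along.

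Suppose $sM\ne M$. Then the word of $sM$ is that of $M$ with $z_i$ and $z_{i+1}$ exchanged, and $\operatorname{sgn}(sM)=-\operatorname{sgn}M$. Lemma 6 gives
$$A_MS(z_i,z_{i+1})+A_{sM}S(z_{i+1},z_i)=0.$$
As $x_i=x_{i+1}$, the terms of $M$ and $sM$ in (2) cancel.

**Step 2: the remaining matchings.** These come in pairs $M'$ and $M'\cup\{(i,i+1)\}$, where $M'$ is a matching of the other $p-2$ points. Let $G'_{M'}$ be the summand defined like $G_M$, but on those $p-2$ points only. Let $a_1,\dots,a_r$ be the variables of the arcs of $M'$ that pass over $\{i,i+1\}$, ordered by their left endpoints. Call these arcs *long*.

Give the arc $(i,i+1)$ the variable $b$, and put $\lambda=(1+b)^2/b$. Direct multiplication gives
$$S(1,1)=4-u,\qquad \rho(b)S(\bar b,b)=(u-4)\frac{1+b}{1-b},$$
$$R(a,\bar b)R(a,b)=\frac{(1+a)(1+a-u)\lambda+u^2}{(1+a)(1+a-ua)\lambda+u^2a^2}=\frac{c(a)\lambda+d(a)}{\lambda+u^2w(a)^2}.$$
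Here $c$, $d$ and $w(a)=a\big((1+a)(1+a-ua)\big)^{-1/2}$ lie in $\mathbb Q[u][[a]]$. At $b=1$, that is at $\lambda=4$, the last fraction equals $R(a,1)^2$.

Hence the two matchings together contribute $(4-u)\operatorname{CT}(G'_{M'}B)$ to (2), where
$$B=\Phi(4)-\operatorname{CT}_b\frac{1+b}{1-b}\Phi(\lambda),\qquad\Phi(\lambda)=\lambda^n\prod_{k=1}^r\frac{c(a_k)\lambda+d(a_k)}{\lambda+u^2w_k^2},$$
and $w_k=w(a_k)$.

If $f$ is a Laurent polynomial with $f(b)=f(\bar b)$, then $\operatorname{CT}_b\frac{1+b}{1-b}f(b)=f(1)$. So nonnegative powers of $\lambda$ contribute nothing to $B$. In particular $B=0$ if $r=0$. From now on let $r\ge1$.

**Step 3: an ideal containing $\Delta(a)B$.** We claim that, in $\mathbb Q[u][[a_1,\dots,a_r]]$,
$$\Delta(a_1,\dots,a_r)\,B\in I:=(a_1^n,\dots,a_r^n).\tag{3}$$

Let $h_j$ be the complete homogeneous symmetric polynomial of degree $j$. As a power series in the $a_k$,
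$$\Phi(\lambda)=\prod_k\big(c(a_k)\lambda+d(a_k)\big)\sum_{j\ge0}(-u^2)^jh_j(w_1^2,\dots,w_r^2)\,\lambda^{n-r-j}.$$
Negative powers of $\lambda$ occur only for $j\ge n-r+1$. So $B$ is a formally convergent sum of power series multiples of the $h_j(w_1^2,\dots,w_r^2)$ with $j\ge n-r+1$.

Next,
$$h_j(w_1^2,\dots,w_r^2)=\sum_{\alpha+\beta=2j}(-1)^\beta h_\alpha(w)h_\beta(w),$$
and each term on the right has a factor $h_\gamma(w)$ with $\gamma\ge j$. By the bialternant formula, $\Delta(w)h_\gamma(w)$ is the determinant with rows $(1,w_k,\dots,w_k^{r-2},w_k^{\gamma+r-1})$. Since $\gamma+r-1\ge n$, its last column lies in $I$. Finally, $\Delta(w)/\Delta(a)$ is a unit. This proves (3).

**Step 4: summing over the long arcs.** Fix the arcs of $M'$ that are not long, and fix the set of endpoints of the long arcs. There are $r!$ ways to join the left endpoints to the right ones, and all have the same $B$. Let $G$ be the sum of their $G'_{M'}$.

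Since $x\in X_i$, each long arc $(k,l)$ has $x_l-x_k\ge0$. Together with $\rho(0)=0$, this shows that $(a_1\cdots a_r)^{n-1}G$ is a power series in $a_1,\dots,a_r$. Its coefficients are Laurent series in the other variables.

Set $a_k=a_l$ for some $k\ne l$. Exchanging the right endpoints of these two long arcs preserves the word and reverses the sign of the matching. No factor $S$ in Lemma 6 vanishes identically under this specialization, so the two terms cancel. Thus $G$ vanishes when $a_k=a_l$. Applying this to each homogeneous component gives
$$G=(a_1\cdots a_r)^{1-n}\,\Delta(a_1,\dots,a_r)\cdot(\text{a power series in }a_1,\dots,a_r).$$

By (3), every monomial of $GB$ has a positive exponent in some $a_k$. So $\operatorname{CT}(GB)=0$. This proves (2) and Theorem 1. ∎

## 4. Proof of Theorem 2

### 4.1 Preliminaries

Let $u>0$ and $P=2^{-p}\mathcal T$. Then $P1=(u/4)^\nu$, which proves (b). For $u<4$, $P$ is the kernel of a Markov chain that can be killed at ties.

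Let $\overline\Omega$ be $\Omega$ modulo translation by $\mathbf 1=(1,\dots,1)$. Let $\mathcal H$ be the real space $\ell^2(\overline\Omega,u^{-\nu})$. Let $\partial$ be the set of states with some gap smaller than $2p$.

**Lemma 7.**

1. $P$ is self-adjoint on $\mathcal H$.
2. For every $d$ there is $k_0$ with the following property. Any two classes whose corresponding gaps differ by at most $d$ are joined by a path of exactly $k$ steps, for each $k\ge k_0$.
3. If $u<4$, there is $c>0$ with $1-P^{2p}1\ge c\,1_\partial$.

*Proof.* (1) Let $\epsilon$ be a step from $x$ to $y$. At each tie of $y$ we must have $(\epsilon_i,\epsilon_{i+1})=(1,0)$. So $\mathbf 1-\epsilon$ is a step from $y$ to $x+\mathbf 1$, and the number of steps between two classes is symmetric.

(2) Any state leads to a state without ties in $p-1$ steps: at the $j$th step, move the top $j$ walkers up. By induction this is allowed, and it leaves the top $j$ gaps positive. From a state without ties, one step can change any single gap by $\pm1$, or leave all gaps unchanged. Combine these moves with the reversal in (1).

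(3) If the smallest gap is positive, some step of probability $2^{-p}$ reduces it by one. At a tie, the chain is killed with probability at least $1-u/4$. ∎

**Lemma 8.** Let $u\ne4$ and $P_0=2^{-p}L$. If $g$ is antisymmetric on $\mathbb Z^p$, then $P^n\mathcal Sg=\mathcal SP_0^ng$ on $\Omega$.

*Proof.* The operator $S(E_i,E_{i+1})\mathcal S$ is symmetric in $E_i$ and $E_{i+1}$. So $S(E_i,E_{i+1})\mathcal Sg$ is antisymmetric in $x_i,x_{i+1}$, and it vanishes on $X_i$. Lemma 5 gives the case $n=1$. Since $P_0g$ is antisymmetric, we can iterate. ∎

**Lemma 9.** Let $q_n\ge0$ be nonincreasing, and suppose $n^\alpha\tilde q_n\to\ell\in\mathbb R$. Suppose that, for some constants $C$ and $K$,
$$|q_n-\tilde q_n|^2\le Cq_n(q_n-q_{n+K})\quad\text{for all }n.$$
Then $n^\alpha q_n\to\ell$.

*Proof.* Fix $k$ with $\varepsilon=(CK/k)^{1/2}<1$. Let $m_n$ be the mean of $\tilde q_j$ over $n\le j<n+k$, so that $n^\alpha m_n\to\ell$.

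Over this range of $j$ we have $\sum_j(q_j-q_{j+K})\le Kq_n$. By Cauchy–Schwarz, the mean of the $q_j$ differs from $m_n$ by at most $\varepsilon q_n$. Monotonicity then gives
$$q_{n+k}\le m_n+\varepsilon q_n,\qquad(1+\varepsilon)q_n\ge m_n.$$
The first inequality shows that $n^\alpha q_n$ is bounded, and then that its upper limit is at most $\ell/(1-\varepsilon)$. The second shows that its lower limit is at least $\ell/(1+\varepsilon)$. Let $k\to\infty$. ∎

We also need two known facts about vicious walkers.

First, let $v_n=P_0^n(\operatorname{sgn}\Delta)$. It is antisymmetric. For strictly increasing $x$, the value $v_n(x)$ is the probability that $p$ independent walkers do not meet up to time $n$, because both satisfy the same recurrence and vanish at ties. For all $x\in\mathbb Z^p$,
$$n^{N/2}v_n(x)\to c_p\,\Delta(x)/\Delta(\delta).\tag{4}$$

Indeed, for $p\ge3$, [4, Theorem 1] states that this probability is asymptotic to $\varkappa V(x)n^{-N/2}$. Here $\varkappa$ does not depend on $x$, and $V(x)$ is $\Delta(x)$ minus the expected value of $\Delta$ when strict order is first lost. Our walkers lose strict order at a tie, so $V=\Delta$. For $p=2$ the same follows from the reflection principle. The constant $c_p$ is that of the case $x=\delta$, treated in [8, §3], where the number of stars is $\prod_{1\le i\le j\le n}\frac{p+i+j-1}{i+j-1}$.

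Second, let $\mathcal H_0$ be the space of square-summable antisymmetric functions on $\mathbb Z^p/\mathbb Z\mathbf 1$, with the inner product summed over strictly increasing classes. The operator $P_0$ is self-adjoint on $\mathcal H_0$. By Fourier inversion,
$$P_0^n(x,y)=\frac1{p!}\int\det(z_i^{x_j})\,\overline{\det(z_i^{y_j})}\,\prod_i\Big(\frac{1+z_i}2\Big)^n dz,$$
where $dz$ is the Haar probability measure on $\{|z_i|=1,\ \prod z_i=1\}$.

The last product has modulus 1 only at $z=\mathbf 1$. Near that point write $z_j=e^{\mathrm i\theta_j}$ with $\sum\theta_j=0$. The product becomes $\prod\cos^n(\theta_j/2)$, and the two determinants give $(1+o(1))\Delta(\theta)^2\Delta(x)\Delta(y)/\Delta(\delta)^2$. Laplace's method and Mehta's integral $\int_{\mathbb R^p}\Delta(\xi)^2e^{-|\xi|^2/2}d\xi=(2\pi)^{p/2}\prod_{j\le p}j!$ yield
$$n^{\omega}P_0^n(x,y)\to c_p'\,\frac{\Delta(x)\Delta(y)}{\Delta(\delta)^2},\qquad\omega=\frac{p^2-1}2.\tag{5}$$

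### 4.2 Stars for $0<u<4$

Write
$$\mathcal S=\sum_{k\in\{0,\dots,p-1\}^p}s_kE^k,\qquad\text{where}\quad\sum_ks_k=1.\tag{6}$$
The function $f=\mathcal S(\operatorname{sgn}\Delta)$ is bounded, and it equals 1 on $\Omega\setminus\partial$.

Fix $x\in\Omega$, and put $q_n=P^n1(x)$ and $\tilde q_n=P^nf(x)$. By Lemma 8, $\tilde q_n=\mathcal Sv_n(x)$. So (4) gives $n^{N/2}\tilde q_n\to c_pH_u(x)$. By Lemma 7(3),
$$|q_n-\tilde q_n|\le C\,P^n1_\partial(x)\le C'(q_n-q_{n+2p}).$$
Since $q_n-q_{n+2p}\le q_n$, Lemma 9 applies, and $n^{N/2}q_n\to c_pH_u(x)$.

It remains to prove that $H_u(x)>0$. The top homogeneous part of the polynomial $H_u$ is $\Delta/\Delta(\delta)$. Hence $H_u(y)>0$ when $y$ is a large multiple of $\delta$. By Lemma 7(2), $P^k(x,y)>0$ on $\overline\Omega$ for some $k$. From $P^{n+k}1(x)\ge P^k(x,y)P^n1(y)$ we get $H_u(x)\ge P^k(x,y)H_u(y)>0$.

### 4.3 Fixed final gaps for $0<u<4$

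View $\mathcal S$ as a bounded operator $\mathcal H_0\to\mathcal H$. By Lemma 8, $P\mathcal S=\mathcal SP_0$. Taking adjoints shows that $D=\mathcal S\mathcal S^*$ commutes with $P$.

By (6), $\mathcal S(x,w)\ne0$ only if $w$ is the increasing rearrangement of some $x+k$. In that case $x_i\le w_i\le x_i+p-1$ for all $i$. So $D$ has bounded entries, and $D(x,y)=0$ unless corresponding gaps of $x$ and $y$ differ by at most $2p$.

If $x\notin\partial$, every such $w$ has all gaps at least $p+1$. The only states contributing to $\mathcal S^*1(w)$ are then the states $w-k$. They have no ties and need no rearrangement, so $\mathcal S^*1(w)=1$. Hence $D1=1$ outside $\partial$.

By Lemma 7 we can choose $K$ and $c>0$ such that $Q=P^{2K}$ has two properties:

- $Q(x,y)\ge c$ whenever $D(x,y)\ne0$;
- $1-Q1\ge c\,1_\partial$.

Now compare the identities
$$(Df-f)(x)=\sum_yD(x,y)\big(f(y)-f(x)\big)+\big(D1(x)-1\big)f(x)$$
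and
$$\|f\|^2-\|P^Kf\|^2=\sum_xu^{-\nu(x)}\Big[\tfrac12\sum_yQ(x,y)\big(f(y)-f(x)\big)^2+\big(1-Q1(x)\big)f(x)^2\Big].$$
By Cauchy–Schwarz,
$$\|Df-f\|^2\le C\big(\|f\|^2-\|P^Kf\|^2\big)\qquad(f\in\mathcal H).\tag{7}$$

Let $e_x=u^{\nu(x)}1_{\{x\}}$, so that $\langle f,e_x\rangle=f(x)$. The function $\mathcal S^*e_x$ has finite support, and its pairing with $\Delta$ is $\mathcal S\Delta(x)$. So (5) gives
$$n^\omega\langle P^nDe_y,e_x\rangle=n^\omega\langle P_0^n\mathcal S^*e_y,\mathcal S^*e_x\rangle\to c_p'H_u(x)H_u(y).\tag{8}$$

Put $q_n=\|P^ne_x\|^2$ and $\tilde q_n=\langle DP^ne_x,P^ne_x\rangle$. The sequence $q_n$ is nonincreasing, because a self-adjoint sub-Markov kernel is a contraction. By (7) and (8), Lemma 9 applies, so $n^\omega q_n$ converges. Using (7) again, we obtain for every $x$
$$\|P^ne_x\|=O(n^{-\omega/2}),\qquad\|(D-\mathrm{Id})P^ne_x\|=o(n^{-\omega/2}).$$
Therefore
$$\langle P^n(D-\mathrm{Id})e_y,e_x\rangle=\big\langle(D-\mathrm{Id})P^{\lfloor n/2\rfloor}e_y,\ P^{\lceil n/2\rceil}e_x\big\rangle=o(n^{-\omega}).$$
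So $D$ can be deleted from (8). Since $\langle P^ne_y,e_x\rangle=2^{-pn}u^{\nu(y)}W_n(x,y)$, part (a) is proved.

### 4.4 The case $u>4$

Put $\kappa_k=\cosh\big((k-\frac{p+1}2)\eta\big)$ and $\zeta_k=\kappa_{k-1}/\kappa_{k+1}$. Then $1+\zeta_k=\sqrt u\,\kappa_k/\kappa_{k+1}$, and therefore
$$S(\zeta_k,\zeta_{k+1})=0,\qquad\prod_{k=1}^p\zeta_k=1,\qquad\prod_{k=1}^p(1+\zeta_k)=\mu.$$
By Lemma 5, the positive function
$$\phi(x)=\prod_{k=1}^p\zeta_k^{x_k}=\prod_{k=1}^{p-1}\Big(\frac{\kappa_k\kappa_{k+1}}{\kappa_0\kappa_1}\Big)^{x_{k+1}-x_k}\tag{9}$$
satisfies $\mathcal T\phi=\mu\phi$. Each ratio in (9) is less than 1, so $\phi$ is summable on $\overline\Omega$.

The Markov kernel $\mathcal T(x,y)\phi(y)/(\mu\phi(x))$ is irreducible and aperiodic by Lemma 7. It has the finite reversible measure $u^{-\nu}\phi^2$. The convergence theorem for Markov chains gives
$$\mu^{-n}W_n(x,y)\to u^{-\nu(y)}\phi(x)\phi(y)/\|\phi\|^2.$$

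Self-adjointness and $\mathcal T^n\phi=\mu^n\phi$ also give the bound $\mu^{-n}W_n(x,y)\le u^{\nu(x)-\nu(y)}\phi(y)/\phi(x)$. So we may sum over $y$ by dominated convergence:
$$\mu^{-n}Z_n(x)\to C(x)=\phi(x)\,\frac{\sum_{y\in\overline\Omega}u^{-\nu(y)}\phi(y)}{\sum_{y\in\overline\Omega}u^{-\nu(y)}\phi(y)^2}.\tag{10}$$
This completes the proof of Theorem 2. ∎

## 5. Proof of Theorem 3

### A determinant for all $u\ne4$

Let ASym denote the signed sum over permutations of the indices $1,\dots,p$. We use the following identity from [1, Lemma 3.1], in the form given in [6, Lemma 4.1]:
$$\det_{1\le i,k\le p}(Y_i^k-U_i^k)=\operatorname{ASym}\prod_{i\le j}(Y_j-U_i).\tag{11}$$
Permutations act on the $Y_i$ and the $U_i$ simultaneously.

As $z\to\mathbf 1$, we have $\det(z_i^{x_j})/\Delta(z)\to\Delta(x)/\Delta(\delta)$. By linearity,
$$H_u(\delta)=\lim_{z\to\mathbf 1}\frac1{\Delta(z)}\operatorname{ASym}\Big[z^\delta\prod_{i<j}\frac{S(z_j,z_i)}{4-u}\Big].\tag{12}$$

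Put
$$z_i=\frac{1+\tau_i}{1-\tau_i},\qquad\varphi(\tau)=\frac{\tau}{1-\tau}\Big(1+\frac{u\tau}{4-u}\Big).$$
A direct calculation gives
$$\varphi(\tau_j)-\varphi(-\tau_i)=(\tau_i+\tau_j)\frac{S(z_j,z_i)}{(4-u)z_i}.$$

Apply (11) with $Y_i=\varphi(\tau_i)$ and $U_i=\varphi(-\tau_i)$. Note that $\prod_{i<j}z_i^{-1}=z^\delta(z_1\cdots z_p)^{1-p}$. So the right side of (11) is the antisymmetrized expression in (12), multiplied by $\prod_{i\le j}(\tau_i+\tau_j)$ and by a symmetric factor that tends to 1.

Divide both sides by $2^p\tau_1\cdots\tau_p\,\Delta(\tau_1^2,\dots,\tau_p^2)$ and let $\tau\to0$. Since $\Delta(z)\sim2^N\Delta(\tau)$, we get
$$H_u(\delta)=2^{-N}\mathcal D_\tau(\varphi,\varphi^2,\dots,\varphi^p),\qquad\mathcal D_\tau(f_1,\dots,f_p):=\det_{1\le i,k\le p}\big([\tau^{2i-1}]f_k\big).\tag{13}$$

The form $\mathcal D$ depends only on the odd parts of its arguments. By triangularity it obeys two rules:

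- Multiplying all arguments by an even series $g$ multiplies $\mathcal D$ by $g(0)^p$.
- An odd substitution $\tau=c\theta+\cdots$ gives $\mathcal D_\theta=c^{p^2}\mathcal D_\tau$.

By column operations, we may also replace $\varphi$ in (13) by $\psi=1+\varphi$.

### Evaluation at $u=1$

Put $\tau=\sqrt3\tan\theta$. Then $\varphi=\tan\theta\,\tan(\theta+\pi/3)$, and so
$$\psi=\frac{4\cos(\theta-\pi/3)}{2\cos3\theta}.$$

Define
$$V_k=(2\cos3\theta)^{-k}\operatorname{span}\{\sin l\theta:\ 0<l<3k,\ \ l\equiv k\ (\mathrm{mod}\ 2),\ \ 3\nmid l\}.$$
The frequencies $l$ that occur are the $k$ numbers $|3k-2-6s|$ with $0\le s<k$.

Let $f_j=(2\cos3\theta)^{-j}\sin((3j-2)\theta)$. For $j\le k$,
$$(2\cos3\theta)^kf_j=\sum_{s=0}^{k-j}\binom{k-j}s\sin\big((3k-2-6s)\theta\big).\tag{14}$$
This system is unitriangular, so $f_1,\dots,f_k$ is a basis of $V_k$.

The function $\cos^k(\theta-\pi/3)$ is a linear combination of the $\cos(l(\theta-\pi/3))$ with $0\le l\le k$ and $l\equiv k\pmod2$. The odd part of $\cos(l(\theta-\pi/3))$ is $\sin(l\pi/3)\sin l\theta$, which vanishes when $3\mid l$. Hence the odd part of $\psi^k$ lies in $V_k$. Write it as $\gamma_kf_k$ plus a combination of $f_1,\dots,f_{k-1}$.

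To find $\gamma_k$, multiply by $(2\cos3\theta)^k$ and set $\theta=\pi/6$. This gives
$$\tfrac12(2\sqrt3)^k=\gamma_k\sin\big((3k-2)\pi/6\big).$$
So $|\gamma_k|=(2\sqrt3)^k$ for odd $k$, and $|\gamma_k|=(2\sqrt3)^k/\sqrt3$ for even $k$.

Put $l_j=3(p+1-2j)+1$ for $1\le j\le p$. We know that $H_1(\delta)>0$. Thus (13), together with (14) for $k=p$, gives
$$H_1(\delta)=2^{-N}\,3^{-p^2/2}\,\Big(\prod_{k=1}^p|\gamma_k|\Big)\,2^{-p^2}\,\big|\mathcal D_\theta(\sin l_1\theta,\dots,\sin l_p\theta)\big|.$$
The last determinant is of Vandermonde type, and so
$$H_1(\delta)=2^{-p(p-1)}\,3^{-\lfloor p^2/4\rfloor}\ \frac{\prod_j|l_j|\prod_{i<j}|l_i^2-l_j^2|}{\prod_j(2j-1)!}.\tag{15}$$

The product formula of Theorem 3 now follows from
$$l_i^2-l_j^2=12(j-i)\big(3(p+1-i-j)+1\big),\qquad\prod_j\frac{(j-1)!}{(2j-1)!}=\prod_{i\le j}\frac1{i+j-1}.$$

Finally let $p=2m$. The numbers $|l_j|/2$ are the integers in $[1,3m-1]$ not divisible by 3. By Weyl's dimension formula, the fraction in (15) is $2^{p^2}$ times the dimension of the irreducible representation of $\mathrm{Sp}_{4m}$ with highest weight $(m-1,m-1,\dots,1,1,0,0)$. By Okada [10, Theorem 1.2(4)], this dimension is $3^{m(m-1)}A_V(2m+1)$. Hence $H_1(\delta)=(4/3)^mA_V(2m+1)$. ∎

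## 6. Proof of Theorem 4

By Theorem 1, the series $\sum_nZ_n(x)t^n$ is the sum over $M$ of the full diagonals of the rational power series
$$\frac{A_M\prod_{e=(i,j)\in M}\rho(a_e)\,a_e^{x_j-x_i}}{1-2^{p-2|M|}\,t\prod_{e\in M}(1+a_e)^2}.$$
Such diagonals are D-finite [9]. For $p\le3$ the series is algebraic, by [2] or by the Lagrange formula after Theorem 1.

Now let $p\ge4$, and put $m=\lfloor p/2\rfloor\ge2$. We use Flajolet's criterion [7, Theorem D]. Suppose that an algebraic series has algebraic coefficients $f_n\sim C\beta^nn^{-\alpha}$ with $C\ne0$. Then $\alpha$ is not a positive integer, and $C\,\Gamma(1-\alpha)$ is an algebraic number.

First let $u\in(0,4)$ be algebraic. By Theorem 2, $\alpha=N/2$, and $C=c_pH_u(x)$ is a nonzero algebraic multiple of $\pi^{-m/2}$.

- If $N$ is even, then $\alpha$ is a positive integer.
- If $N$ is odd, then $C\,\Gamma(1-\alpha)$ is a nonzero algebraic multiple of $\pi^{(1-m)/2}$, which is transcendental.

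In both cases the series is not algebraic.

Now let $u$ be transcendental or an indeterminate, and suppose the series satisfies a nonzero polynomial equation. The coefficients of that equation solve a linear system over $\mathbb Q(u)$. So they can be chosen in $\mathbb Q[u]$, and not all divisible by $u-1$. Setting $u=1$ gives a nonzero equation for the series at $u=1$, which we have just excluded. ∎
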